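\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,tikz-cd,geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\tG}{\tilde{G}}
\newcommand{\tM}{\tilde{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ic}{\mathcal{I}_{\mathrm{cusp}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\PW}{\mathrm{PW}}
\newcommand{\Tell}{T_{\mathrm{ell}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
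\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\title{A short proof of the local character relations\\ for metaplectic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
W.-W. Li proved that, over a non-archimedean local field of characteristic zero, endoscopic transfer for the metaplectic group $\widetilde{\Sp}(2n)$ is an isomorphism which respects the spectral decompositions of the two sides. We give a shorter proof. The image of the cuspidal transfer is found by counting dimensions of spaces of germs. The character relations follow from Casselman's character formula and the Deligne--Kazhdan trace formula over a totally imaginary field. Arthur's invariant and stable trace formulas and the spectral transfer for real groups do not enter the argument.
\end{abstract}

{\scriptsize
\begin{tabular}{ll}
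\textbf{MSC (2020)} & Primary 22E50; Secondary 11F72 \\
\textbf{Keywords} & metaplectic group, spectral transfer, Jacquet module, simple trace formula
\end{tabular}}

\tableofcontents

\section{Introduction}

The purpose of this article is to reprove, by lighter means, the main theorem of \cite{Li19}. It concerns the metaplectic covering $\tG$ of $G=\Sp(2n)$ over a non-archimedean local field $F$ of characteristic zero. We first recall what it says.

\paragraph{The character relations}
The elliptic endoscopic groups of $\tG$ are the split groups $G^!=\SO(2n'+1)\times\SO(2n''+1)$, indexed by the ordered pairs with $n'+n''=n$. Transfer of orbital integrals gives a map
\[ \T^\E:\I(\tG)\longrightarrow\bigoplus_{G^!}S\I(G^!),\qquad f\longmapsto f^\E . \]
By the trace Paley--Wiener theorems, $f$ and $f^\E$ can be read as functions of spectral parameters $\tau$ and $\phi$. The theorem has two parts.
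\begin{enumerate}
\item[(I)] The map $\T^\E$ is an isomorphism between the cuspidal subspaces.
\item[(II)] Let $\Delta(\phi,\tau)$ be the matrix assembled from the cuspidal transfers for $\tG$ and its Levi subgroups. Then $f^\E(\phi)=\sum_\tau\Delta(\phi,\tau)f(\tau)$ for all $f$ and $\phi$.
\end{enumerate}
These are Theorems 5.3.1 and 6.3.1 of \cite{Li19}. We prove both, as Theorems \ref{thm:cusp} and \ref{thm:main}, for every residual characteristic.

\paragraph{Earlier work}
The proof in \cite{Li19} is modelled on Arthur's for linear groups \cite{Ar96}. Part (I) is obtained there by descending the adjoint transfer factors to Lie algebras. Part (II) compares the invariant trace formula of $\tG$ with the stable trace formulas of the groups $G^!$. This requires multiplier convergence estimates, the archimedean spectral transfer, Howe's finiteness theorem, Fourier inversion of orbital integrals and a globalization of elliptic tori.

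For twisted linear groups the corresponding theorem is due to M{\oe}glin \cite[Chapter XI]{MW16}. She brings in a characterization of elliptic characters by their Jacquet modules, which goes back to Herb \cite{He94}; we borrow this idea. The use of Casselman's formula to compare transfer with Jacquet modules appears in \cite{Hi04}, and for $\tG$ in \cite{Ch24}. The construction of matching cusp forms from Deligne--Lusztig characters, as input for the simple trace formula, is an idea of Hales \cite{Ha95}.

\paragraph{Main ingredients}
\begin{enumerate}
\item The cuspidal transfer is injective on germs, and the spaces of germs have finite dimension. So (I) is an equality of dimensions, in which neither the covering nor its transfer factors play a role. It follows from endoscopy for the linear group $\Sp(2n)$ by exchanging two indices of summation.
\item Call a distribution \emph{discrete} if it is a locally finite sum of characters. A discrete distribution is a sum of elliptic tempered characters if and only if it decays along split tori, and transfer preserves this decay. These statements hold for infinite sums, so we never need to isolate a single $L$-packet.
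\item For (II) it then suffices to find enough discrete stable distributions on $G^!$ whose transfer is discrete. The cuspidal spectrum provides them. One auxiliary place makes the trace formulas of $\tG$ and $G^!$ elementary, and makes the latter stable. At infinity we only use spherical functions on complex groups.
\end{enumerate}

No result of \cite{Li19} is used. We take from the literature the geometric transfer, the fundamental lemma for units, the stabilization of the regular elliptic terms, general harmonic analysis on coverings, and some stable harmonic analysis on linear classical groups. Each of these is stated below. The archimedean results of \cite{Li19} are separate from its main theorem and are not discussed.

\paragraph{Layout of this article}
Endoscopy for $\tG$ is reviewed in \S\ref{sec:review}. Part (I) is proved in \S\ref{sec:cusp}. Part (II) is formulated in \S\ref{sec:spectral} and proved in \S\ref{sec:proof}. The two proofs are independent.

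\subsection*{Conventions}
Fix a non-trivial additive character $\psi$ of $F$. Put $G_m=\Sp(2m)$, let $\tG_m$ be its eightfold metaplectic covering, and let $\tG=\tG_n$. On a covering, representations are genuine and test functions are anti-genuine. We write $\pi_P$ for the normalized Jacquet module of $\pi$ and $\omega_\pi$ for its central character.

The space of orbital integrals on a group $H$, normalized by $|D^H|^{1/2}$, is denoted by $\I(H)$, and its stable version by $S\I(H)$. Their elements are functions of strongly regular classes, resp.\ stable classes. The maximal compact subgroup of a torus has volume $1$. Characters are paired with orbital integrals by Weyl's integration formula. Parabolic descent, written $f\mapsto f_M$ or $b\mapsto b^M$, is restriction to the classes meeting $M$. The subscript ``cusp'' marks the functions supported on elliptic classes. We often use one symbol for a test function and for its orbital integrals.

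\section{Review of metaplectic endoscopy}\label{sec:review}

\subsection{Classes and transfer factors}
The facts of this subsection come from \cite[\S\S 2, 3, 5]{Li11}.

\paragraph{Characteristic polynomials}
Let $\X_m$ be the affine space of monic polynomials $Q$ of degree $2m$ with $t^{2m}Q(1/t)=Q(t)$. Put $Q^-(t)=Q(-t)$. For an element $x$ of $\Sp(2m)$, $\SO(2m)$ or $\SO(2m+1)$, let $\chi(x)\in\X_m$ be its characteristic polynomial, divided by $t-1$ in the last case. For $\gamma=(\gamma',\gamma'')\in G^!$ put
\[ \chi(\gamma)=\chi(\gamma')\,\chi(\gamma'')^-\in\X_n . \]
The symbol $G^!$ always includes the ordered pair $(n',n'')$. We call $\gamma$ \emph{$G$-regular} if $\chi(\gamma)$ is separable, and then write $\gamma\leftrightarrow\delta$ if $\chi(\gamma)=\chi(\delta)$.

Above a separable $Q\in\X_m(F)$ there is exactly one stable class in $\Sp(2m)$ and exactly one in $\SO(2m+1)$. They are elliptic precisely when every irreducible factor of $Q$ lies in some $\X_l$. We then call $Q$ \emph{elliptic}.

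\paragraph{Levi subgroups}
Two elements of $\tG$ commute whenever their images in $G(F)$ do. A Levi subgroup of $G$ has the form $M=M_\GL\times G_m$ with $M_\GL=\prod_{i\in I}\GL(n_i)$, and canonically $\tM=M_\GL(F)\times\tG_m$. Up to inner automorphisms, $W(M)=N_G(M)/M$ acts on $M_\GL$ alone, by permuting the factors and applying $g\mapsto{}^tg^{-1}$ to some of them.

Consider data $s=(m',m'';I',I'')$ with $m=m'+m''$ and $I=I'\sqcup I''$. Put
\[ M[s]=M_\GL\times\SO(2m'+1)\times\SO(2m''+1). \]
This is a Levi subgroup of the endoscopic group $G[s]$ with $n'=m'+\sum_{i\in I'}n_i$ and $n''=m''+\sum_{i\in I''}n_i$. Let $z[s]\in M_\GL(F)$ have components $1$ on $I'$ and $-1$ on $I''$.

\paragraph{Transfer}
For $\gamma\leftrightarrow\delta$ there is a transfer factor $\Delta(\gamma,\tilde\delta)\in\mu_8$, which is locally constant and genuine in $\tilde\delta$. For an anti-genuine function $f$ of the regular classes of $\tG$, set
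\[ f^{G^!}(\gamma)=\sum_{\delta\leftrightarrow\gamma}\Delta(\gamma,\tilde\delta)f(\tilde\delta),\qquad \T^\E f=f^\E=(f^{G^!})_{G^!}. \]
We use the following properties.
\begin{enumerate}
\item[(E1)] Let $Q\in\X_n(F)$ be elliptic with $k$ irreducible factors. Above $Q$ there are $2^k$ classes $\delta$ and $2^k$ pairs $(G^!,\gamma)$, and the matrix $2^{-k/2}(\Delta(\gamma,\tilde\delta))$ is unitary.

Indeed, the classes $\delta$ form a torsor under $\{\pm1\}^k$, and the pairs correspond to the subsets of the set of factors. By the cocycle property, $(\Delta(\gamma,\tilde\delta))$ is the character table of $\{\pm1\}^k$, up to scaling rows and columns by roots of unity.
\item[(E2)] If $\gamma=(g,\gamma^\flat)\in M[s]\subset G[s]$ is $G$-regular and $\tilde\delta=(z[s]g,\tilde\delta^\flat)$ with $\gamma^\flat\leftrightarrow\delta^\flat$, then $\Delta(\gamma,\tilde\delta)=\Delta(\gamma^\flat,\tilde\delta^\flat)$ \cite[Proposition 5.18]{Li11}. This also holds over $\C$.
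\item[(E3)] If $f\in\I(\tG)$ then $f^{G^!}\in S\I(G^!)$ \cite[Th\'eor\`eme 5.20]{Li11}. Test functions related in this way are said to \emph{match}.
\item[(E4)] In the unramified situation with large residual characteristic, $\tG$ splits over $K=G(\mathfrak o)$. Let $f_K$ be the anti-genuine function supported on $\mu_8K$ and equal to $1$ on $K$. Then $f_K$ matches the characteristic function $1_{K^!}$ of $K^!=G^!(\mathfrak o)$, when $K$ and $K^!$ have volume $1$ \cite[Th\'eor\`eme 5.23]{Li11}.
\end{enumerate}

\subsection{Passage to and from Levi subgroups}
For $\varphi\in\I(\tM)=\I(M_\GL)\otimes\I(\tG_m)$ and $s$ as above, put
\[ \varphi^s(g,\gamma^\flat)=\sum_{\delta^\flat\leftrightarrow\gamma^\flat}\Delta(\gamma^\flat,\tilde\delta^\flat)\,\varphi(z[s]g,\tilde\delta^\flat). \]
This lies in $S\I(M[s])$ by (E3) for $\tG_m$. Let $[\varphi]$ be the function whose value at a regular class of $\tG$ is the sum of $\varphi$ over the classes of $\tM$ contained in it. The same bracket is used on $G^!$, both for classes and for stable classes. It commutes with summation over stable classes.

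\begin{lemma}\label{lem:levi}
For $f\in\I(\tG)$ and $\varphi\in\Ic(\tM)$ we have
\[ (f^{G[s]})^{M[s]}=(f_{\tM})^s,\qquad\qquad [\varphi]^{G^!}=\sum_{s:\,G[s]=G^!}[\varphi^s]. \]
\end{lemma}
\begin{proof}
The classes of $G(F)$ corresponding to a $G$-regular $(g,\gamma^\flat)\in M[s]$ are the $(z[s]g,\delta^\flat)$ with $\delta^\flat\leftrightarrow\gamma^\flat$, each taken once. So the first identity follows from (E2).

The value of $[\varphi]^{G^!}$ at $\gamma$ is $\sum_x\Delta(\gamma,\tilde x)\varphi(\tilde x)$, summed over the elliptic classes $x=(g,\delta^\flat)$ of $M(F)$ with $\chi(x)=\chi(\gamma)$. Each component $g_i$ has an irreducible characteristic polynomial, which divides exactly one of $\chi(\gamma')$ and $\chi(\gamma'')^-$. Thus $x$ determines a unique $s$ with $G[s]=G^!$, and a unique stable class $\gamma^\flat\leftrightarrow\delta^\flat$ such that $(z[s]g,\gamma^\flat)$ lies in $\gamma$. Group the terms according to $(s,g,\gamma^\flat)$ and apply (E2).
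\end{proof}

\section{Image of the cuspidal transfer}\label{sec:cusp}

\subsection{Statement and spaces of germs}
Put $\Ic^\E(\tG)=\bigoplus_{G^!}S\Ic(G^!)$.

\begin{theorem}\label{thm:cusp}
The map $\T^\E$ restricts to an isomorphism $\Ic(\tG)\to\Ic^\E(\tG)$.
\end{theorem}

Through $\chi$, both spaces are modules over the locally constant functions on $\X_n(F)$, and their elements are supported above compact sets. For such a module $V$, let $V_Q$ be its quotient by the elements vanishing above some neighbourhood of $Q$. A germ at $0$ of orbital integrals on a Lie algebra will be called \emph{cuspidal} if it is supported on regular elements with anisotropic centralizer. Likewise we put $S\Ic=0$ for the split $\SO(2)$. Write $\SO(2m,\eta)$ for the quasisplit group of discriminant $\eta\in F^\times/F^{\times2}$, where $\eta=1$ if $m=0$.

We need four known facts.
\begin{enumerate}
\item[(G1)] \emph{Harish-Chandra descent.} The space $\Ic(G)_Q$ is the direct sum, over the semisimple classes $\delta$ above $Q$, of the spaces of cuspidal germs on $\mathfrak g_\delta$. It has finite dimension, by the Shalika expansion. The same description holds for $\Ic(\tG)_Q$, via $X\mapsto f(\exp(X)\tilde\delta)$, because $G_\delta(F)$ centralizes $\tilde\delta$. See \cite{Vi81} and \cite[\S 4]{Li12}.
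\item[(G2)] \emph{Stable descent.} In a quasisplit group $H$, every semisimple stable class contains an element $\gamma$ with quasisplit connected centralizer $H_\gamma$ \cite[Lemma 3.3]{Ko82}. The germs of $S\I(H)$ along this class are identified, via $X\mapsto\exp(X)\gamma$, with the stable germs on $\mathfrak h_\gamma$ invariant under $\pi_0(Z_H(\gamma))(F)$ \cite[I.4.8]{MW16}.
\item[(G3)] \emph{Linear endoscopy.} Transfer is an isomorphism
\[ \Ic(G)\simeq\bigoplus_{n_1+n_2=n}\ \bigoplus_\eta S\Ic(\Sp(2n_1))\otimes S\Ic(\SO(2n_2,\eta))^{\Or(2n_2,\eta)} \]
by \cite[Proposition 3.5]{Ar96} or \cite[I.4.11]{MW16}. Classes correspond when $\chi(\delta)=\chi(\gamma_1)\chi(\gamma_2)$. The orthogonal group acts by plain conjugation, since this leaves the transfer factors of \cite{Wa10} unchanged.
\item[(G4)] \emph{Non-standard transfer.} Matching the non-zero eigenvalues identifies $S\I(\mathfrak{sp}(2a))$ with $S\I(\mathfrak{so}(2a+1))$ \cite[\S 1.8]{Wa08}, \cite{Ng10}.
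\end{enumerate}

\subsection{Counting dimensions}
For $Q\in\X_m(F)$, let $s_C(Q)$, $s_B(Q)$ and $s_D(Q)$ be the dimensions of $V_Q$ for
\[ V=S\Ic(\Sp(2m)),\qquad S\Ic(\SO(2m+1)),\qquad \bigoplus_\eta S\Ic(\SO(2m,\eta))^{\Or(2m,\eta)} \]
respectively. Write $Q=(t-1)^{2a}(t+1)^{2b}R$ with $R(\pm1)\neq0$. The centralizer of a semisimple isometry with characteristic polynomial $R$ is a product of unitary and general linear groups over extensions of $F$. Its quasisplit form $U_R$ is the same in the symplectic and orthogonal cases, and $U_{R^-}\simeq U_R$.

Let $u(R)$ and $c(a)$ be the dimensions of the spaces of cuspidal stable germs on $\mathrm{Lie}\,U_R$ and on $\mathfrak{sp}(2a)$. Let $d(a)$ be the dimension of the space of $\Or(2a,\eta)$-invariant cuspidal stable germs on $\mathfrak{so}(2a,\eta)$, summed over $\eta$.

\begin{lemma}\label{lem:dim}
We have
\[ s_C(Q)=c(a)c(b)u(R),\qquad s_B(Q)=c(a)d(b)u(R),\qquad s_D(Q)=d(a)d(b)u(R). \]
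\end{lemma}
\begin{proof}
The centralizer of a semisimple element $\gamma$ above $Q$ in $\Sp(2m)$, $\SO(2m+1)$ or $\Or(2m,\eta)$ is an inner form of
\begin{gather*}
\Sp(2a)\times\Sp(2b)\times U_R,\qquad \SO(2a+1)\times\Or(2b,\eta_-)\times U_R,\\
\text{or}\qquad\Or(2a,\eta_+)\times\Or(2b,\eta_-)\times U_R,
\end{gather*}
where $\eta_\pm$ is the discriminant of the eigenspace for $\pm1$. The displayed discriminants classify the stable classes above $Q$; in the third case they classify the pairs formed by $\eta$ and a stable class modulo $\Or(2m,\eta)$. Every choice of discriminants occurs. Indeed, an orthogonal direct sum realizes it in some inner form of the group, and maximal tori transfer to the quasisplit form \cite[\S 2]{Ko82}.

The first formula now follows from (G2), and the second from (G2) and (G4). In the third case, if $a+b>0$, the outer automorphism is induced by a reflection centralizing $\gamma$. If $a=b=0<m$, it exchanges two stable classes. Either way, (G2) identifies the invariant germs with the germs on the Lie algebra invariant under the component group of the displayed centralizer.
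\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cusp}]
The map $\T^\E:\Ic(\tG)\to\Ic^\E(\tG)$ is a homomorphism of modules. By (E1) it is injective, and so is the induced map $\Ic(\tG)_Q\to\Ic^\E(\tG)_Q$ for every $Q$. Using a partition of unity on $\X_n(F)$, it suffices to show that the last two spaces have the same finite dimension.

Sum over the factorizations $Q=Q_1Q_2$ with $Q_i\in\X_{n_i}(F)$, written $Q_i=(t-1)^{2a_i}(t+1)^{2b_i}R_i$. By (G1), (G3) and Lemma \ref{lem:dim},
\begin{align*}
\dim\Ic(\tG)_Q&=\sum s_C(Q_1)s_D(Q_2)=\sum c(a_1)d(a_2)\,c(b_1)d(b_2)\,u(R_1)u(R_2),\\
\dim\Ic^\E(\tG)_Q&=\sum s_B(Q_1)s_B(Q_2^-)=\sum c(a_1)d(a_2)\,d(b_1)c(b_2)\,u(R_1)u(R_2).
\end{align*}
Exchanging $b_1$ and $b_2$ turns one sum into the other.
\end{proof}

\section{Spectral transfer}\label{sec:spectral}

\subsection{Paley--Wiener spaces}\label{sec:PW}
Let $H$ be $\tG$ or $G^!$. The theory recalled here is in \cite{Ar93,Wa03} for linear groups and in \cite{Li12} for coverings.

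\paragraph{Elliptic characters}
Let $\sigma$ be a discrete series representation of a Levi subgroup $L$, and let $I(\sigma)$ be the induced representation of $H$. The stabilizer of $\sigma$ in $W(L)$ is $W_\sigma=W_\sigma^\circ\rtimes R_\sigma$, where $W^\circ_\sigma$ is the Weyl group of a root system in $\mathfrak a_L^*$ and $R_\sigma$ preserves a set of positive roots. The normalized intertwining operators $R(x)$, for $x\in R_\sigma$, form a basis of $\End(I(\sigma))$. Up to scalars, they are multiplicative in $x$ and compatible with induction in stages.

A triple $\tau=(L,\sigma,r)$ is \emph{elliptic} if $r\in R_\sigma$ fixes no non-zero vector of $\mathfrak a_L$. Put $\Theta_\tau(f)=\tr(R(r)I(\sigma,f))$. Let $\Tell(H)$ be the set of conjugacy classes of elliptic triples with $\Theta_\tau\neq0$; for each of them we fix the scalar in $R(r)$. This set contains the discrete series of $H$.

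The discrete series of $G^!$ is partitioned into finite packets $\Pi_\phi$, indexed by $\phi\in\Phi_2(n',n'')$, and $S\Theta_\phi=\sum_{\pi\in\Pi_\phi}\Theta_\pi$ is stable \cite[Theorems 1.5.1, 2.2.1]{Ar13}.

\paragraph{Spaces of parameters}
Let $\mathcal R_k$ be the set of essentially square-integrable representations $\rho$ of the groups $\prod_i\GL(n_i,F)$ with $\sum n_i=k$, modulo permuting the factors and replacing some of them by their contragredients. Unramified twisting makes it a disjoint union of complex affine varieties. Put
\begin{align*}
T(\tG)&=\bigsqcup_{k+m=n}\mathcal R_k\times\Tell(\tG_m),\\
T^\E(\tG)&=\bigsqcup_{k+m'+m''=n}\mathcal R_k\times\Phi_2(m',m''),\\
\Phi(G^!)&=\bigsqcup_{k'+m'=n',\ k''+m''=n''}\mathcal R_{k'}\times\mathcal R_{k''}\times\Phi_2(m',m'').
\end{align*}
Define $T(G^!)$ like $\Phi(G^!)$, with elliptic triples in place of packets. The points with no $\GL$-component are called \emph{elliptic}. For any of these spaces $Z$, let $\PW(Z)$ be the space of regular functions supported on finitely many connected components.

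For $f\in\I(\tG)$ and $\tau=(\rho,\tau^\flat)\in T(\tG)$, set
\[ f_\rho=(\Theta_\rho\otimes\mathrm{id})(f_{\tM})\in\I(\tG_m),\qquad f(\tau)=\Theta_\tau(f)=\Theta_{\tau^\flat}(f_\rho). \]
Elements of $\I(G^!)$ and $S\I(G^!)$ are evaluated on $T(G^!)$ and $\Phi(G^!)$ in the same way. We use the following results.
\begin{enumerate}
\item[(P1)] Evaluation gives $\I(H)\simeq\PW(T(H))$. For a Levi subgroup $\tM$ of $\tG$, it identifies $\Ic(\tM)$ with the space of regular functions of $\rho\boxtimes\tau^\flat$ supported on finitely many components. See \cite{BDK86,Ka86}, and \cite[Th\'eor\`eme 5.8.10]{Li12}, \cite[\S 3.4]{Li14} for coverings.
\item[(P2)] Evaluation gives $S\I(G^!)\simeq\PW(\Phi(G^!))$ \cite[\S\S 5--6]{Ar96}, \cite{Ar13}. Here and in (P1), cuspidal elements correspond to functions supported on elliptic points.
\item[(P3)] Every irreducible character of $H$ is a finite linear combination of the $\Theta_\tau$ having the same cuspidal support. The resulting map from components of $T(H)$ to Bernstein components has finite fibres. These are consequences of the Langlands classification and of Harish-Chandra's finiteness theorem for discrete series.
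\end{enumerate}

\subsection{Statement of the character relations}
Let $\I^\E(\tG)\subset\bigoplus S\I(G^!)$ consist of the families $b=(b^{G^!})$ such that, for all $M$ and $s$, the function $y\mapsto(b^{G[s]})^{M[s]}(z[s]y)$ is $W(M)$-invariant and independent of $(I',I'')$. Applying $\Theta_\rho\otimes S\Theta_{\phi^\flat}$ to this function defines $b(\rho,\phi^\flat)$. Thus
\begin{equation}\label{eq:twist}
b^{G^!}(\rho',\rho'',\phi^\flat)=\omega_{\rho''}(-1)\,b(\rho'\boxtimes\rho'',\phi^\flat).
\end{equation}
By (P2), this embeds $\I^\E(\tG)$ in $\PW(T^\E(\tG))$. The first identity of Lemma \ref{lem:levi} shows that $f^\E\in\I^\E(\tG)$ for every $f\in\I(\tG)$, and that
\begin{equation}\label{eq:descent}
f^\E(\rho,\phi^\flat)=(f_\rho)^\E(\phi^\flat).
\end{equation}

For elliptic $\tau$, let $e_\tau\in\Ic(\tG)$ correspond to the characteristic function of $\{\tau\}$. For elliptic $\phi$, the \emph{spectral transfer factor} is $\Delta(\phi,\tau)=(e_\tau)^\E(\phi)$. By (P2), it vanishes for almost all $\phi$ when $\tau$ is fixed. The same definitions apply to every $\tG_m$.

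\begin{theorem}\label{thm:main}
For all $f\in\I(\tG)$ and $(\rho,\phi^\flat)\in T^\E(\tG)$,
\begin{equation}\label{eq:main}
f^\E(\rho,\phi^\flat)=\sum_{\tau^\flat\in\Tell(\tG_m)}\Delta(\phi^\flat,\tau^\flat)\,f(\rho,\tau^\flat).
\end{equation}
In other words, the diagram
\[ \begin{tikzcd}[column sep=large]
\I(\tG)\arrow[r,"\T^\E"]\arrow[d] & \I^\E(\tG)\arrow[d]\\
\displaystyle\bigoplus_{k+m=n}\PW(\mathcal R_k)\otimes\Ic(\tG_m)\arrow[r,"\mathrm{id}\otimes\T^\E"] & \displaystyle\bigoplus_{k+m=n}\PW(\mathcal R_k)\otimes\Ic^\E(\tG_m)
\end{tikzcd} \]
commutes, where the vertical arrows are the evaluation maps.
\end{theorem}

The bottom row is the map $\I_{\mathrm{gr}}(\tG)\to\I^\E_{\mathrm{gr}}(\tG)$ of \cite{Li19}, namely the sum over $M$ of the cuspidal transfers on $\Ic(\tM)^{W(M)}$. Before turning to the proof we record the consequences.

\begin{corollary}
All four arrows of the diagram are isomorphisms. For fixed $\phi^\flat$, only finitely many factors $\Delta(\phi^\flat,\tau^\flat)$ are non-zero.
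\end{corollary}
\begin{proof}
The left and bottom arrows are bijective, by (P1) and Theorem \ref{thm:cusp}, and the right one is injective. This gives the first assertion.

For the second we may take $m=n$. Transport the Haar measures of the elliptic tori to the set of elliptic $Q$. Give $\Ic(\tG)$ and $\Ic^\E(\tG)$ the hermitian forms
\[ \int\sum_{\chi(\delta)=Q}|f(\tilde\delta)|^2\,dQ,\qquad \int2^{-k}\sum_{G^!}\sum_{\chi(\gamma)=Q}|b^{G^!}(\gamma)|^2\,dQ, \]
with $k$ as in (E1). Then $\T^\E$ is an isometry. Up to a constant for each group, these are the usual elliptic inner products. Hence the basis $(e_\tau)$ and its analogue $(e_\phi)$ are orthogonal \cite[Th\'eor\`eme 5.8.7]{Li12}, \cite[\S 5]{Ar96}. Therefore $\Delta(\phi,\tau)(e_\phi|e_\phi)=(e_\tau|(\T^\E)^{-1}e_\phi)$, which vanishes for almost all $\tau$.
\end{proof}

\section{Proof of the character relations}\label{sec:proof}
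Throughout this section $n\geq1$, the group $G^!$ is fixed, and $\T f=f^{G^!}$. As before, $H$ is $\tG$ or $G^!$.

\subsection{Discrete distributions}
\begin{definition}
A linear form on $\PW(Z)$ is \emph{discrete} if its restriction to the functions on each connected component is a finite linear combination of evaluations. It is \emph{elliptic} if it is a possibly infinite linear combination of evaluations at elliptic points.
\end{definition}

Through (P1) and (P2), these terms apply to linear forms on $\I(H)$ and $S\I(G^!)$. Elliptic forms are discrete.

\begin{lemma}\label{lem:discrete}
Let $D=\sum m_\pi\Theta_\pi$ be a sum of irreducible characters of $H$. Suppose that, for each open compact subgroup, only finitely many $\pi$ with $m_\pi\neq0$ have non-zero fixed vectors. Then $D$ is discrete on $\I(H)$. If $H=G^!$ and $D$ factors through $S\I(G^!)$, then it is discrete there as well.
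\end{lemma}
\begin{proof}
Each Bernstein component contains finitely many $\pi$ with $m_\pi\neq0$, so the first claim follows from (P3). For the second, choose one member of each packet $\Pi_{\phi^\flat}$. This identifies $\Phi(G^!)$ with a union of components of $T(G^!)$. Extension by zero is then a section of $\I(G^!)\to S\I(G^!)$, and the claim follows by composing $D$ with this section.
\end{proof}

\subsection{Decay along split tori}
Let $M$ be a proper Levi subgroup of $H$, with split centre $A_M$. When $H=\tG$ we view $A_M(F)$ as the centre of $M_\GL(F)$ in the covering. Call $a\in A_M(F)$ \emph{regular} if $|\alpha(a)|\neq1$ for every root $\alpha$ of $A_M$. The roots with $|\alpha(a)|<1$ then define a parabolic subgroup $P=MN$. For $\varphi\in\I(M)$ put $\varphi_j(x)=\varphi(a^{-j}x)$.

Let $M^+$ be the open set of elements of $M$ all of whose eigenvalues on $\mathrm{Lie}\,N$ have absolute value $<1$. For large $j$, the element $\varphi_j$ comes from a test function supported in $M^+$. The conjugation map $H\times M^+\to H$ is a submersion, so integration along its fibres shows that $[\varphi_j]\in\I(H)$.

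Casselman's formula says that $|D^H|^{1/2}\Theta_\pi=|D^M|^{1/2}\Theta_{\pi_P}$ at the regular elements of $M^+$. This is \cite[Theorem 5.2]{Ca77} combined with the transitivity of Jacquet functors; for coverings see \cite[\S 3]{Ch24} and the reference given there. Hence, for $j$ large independently of $\pi$,
\begin{equation}\label{eq:casselman}
\Theta_\pi([\varphi_j])=\Theta_{\pi_P}(\varphi_j)=\sum_\xi\omega_\xi(a)^j\,\Theta_\xi(\varphi),
\end{equation}
where $\xi$ runs over the irreducible constituents of $\pi_P$, with multiplicity.

\begin{lemma}[cf.\ \cite{He94}]\label{lem:decay}
If $D$ is an elliptic linear form on $\I(H)$, then $D([\varphi_j])\to0$ as $j\to\infty$, for all $M$, $a$, $\varphi$ as above.
\end{lemma}
\begin{proof}
The $\xi$ with $\Theta_\xi(\varphi)\neq0$ lie in finitely many Bernstein components. By \eqref{eq:casselman} and (P3), only a finite set of elliptic $\tau$, independent of $j$, contributes to $D([\varphi_j])$. So we may take $D=\Theta_\tau$ with $\tau=(L,\sigma,r)$.

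Put $\Pi=I(\sigma)$. Then $\Theta_\tau([\varphi_j])=\tr(R(r)\Pi_P(\varphi_j))$. Let $\Pi^w_P$ be the summand of $\Pi_P$ with unitary central exponents. Since $\Pi$ is tempered, all other exponents $\omega$ satisfy $|\omega(a)|<1$. It therefore suffices to show that $\Pi_P^w$ is semisimple, and that $R(r)$ has trace zero on $\Hom_M(\Pi^w_P,\xi)$ for each constituent $\xi$.

The element $r$ fixes the sum of the positive roots of $W_\sigma^\circ$. As $r$ is elliptic, there are no such roots, and $W_\sigma=R_\sigma$. By the geometric lemma \cite[III.3]{Wa03}, the semisimplification of $\Pi_P^w$ is $\sum_w I^M(w\sigma)$. Here $w$ runs over the elements of the Weyl group with $wLw^{-1}\subset M$, modulo the Weyl group of $M$. Given $\xi$, we may conjugate $\tau$ so that $L\subset M$ and $\xi\subset I^M(\sigma)$.

Let $W_\sigma^M$ be the stabilizer of $\sigma$ relative to $M$. Inside $\mathcal A=\End(\Pi)$, the algebra $\mathcal B=\End(I^M(\sigma))$ is the span of the $R(x)$ with $x\in W^M_\sigma$. Let $e\in\mathcal B$ be a projection onto one copy of $\xi$. Frobenius reciprocity gives an isomorphism of right $\mathcal A$-modules
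\[ \Hom_M(\Pi^w_P,\xi)=\Hom_H(\Pi,I_P(\xi))=e\mathcal A=\bigoplus_{x\in W^M_\sigma\backslash W_\sigma}e\mathcal B\,R(x). \]
By Harish-Chandra's disjointness theorem, $\xi$ occurs in exactly $[W_\sigma:W_\sigma^M]$ of the terms $I^M(w\sigma)$, each time with multiplicity $\dim e\mathcal B$. So its multiplicity in $\Pi_P^w$ equals $\dim\Hom_M(\Pi_P^w,\xi)$. As this holds for all $\xi$, the module $\Pi^w_P$ is semisimple.

Finally, $R(r)$ permutes the summands $e\mathcal BR(x)$. It preserves one only if $xrx^{-1}\in W^M_\sigma$, which is impossible because $W_\sigma^M$ fixes $\mathfrak a_M\neq0$. Its trace is therefore zero.
\end{proof}

\begin{proposition}\label{prop:local}
Let $S$ be an elliptic linear form on $S\I(G^!)$. If $S\circ\T$ is discrete, then $S\circ\T$ is elliptic.
\end{proposition}
\begin{proof}
Let $\tM$ be a proper Levi subgroup of $\tG$, let $a\in A_M(F)$ be regular, and let $\varphi\in\Ic(\tM)$. Then $a$ is also regular for each $M[s]\subset G^!$. Lemma \ref{lem:levi} gives
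\[ S(\T[\varphi_j])=\sum_sS([(\varphi^s)_j]). \]
This tends to $0$ by Lemma \ref{lem:decay}, since $S$ is a sum of discrete series characters. Let $D=\sum c_\tau\Theta_\tau$ be $S\circ\T$ minus its elliptic part. By Lemma \ref{lem:decay} for $\tG$, we also have $D([\varphi_j])\to0$.

Suppose that $D\neq0$. Choose $\tau_0=(\rho,\tau^\flat)$ with $c_{\tau_0}\neq0$ whose Levi subgroup $M$ has $\dim A_M$ minimal. For $\varphi\in\Ic(\tM)$, the function $[\varphi_j]$ is supported on classes whose centralizer has maximal split subtorus conjugate to $A_M$. Its descent to $\tM$ is $\sum_{w\in W(M)}w\varphi_j$. Its descent to a non-conjugate $\tilde L$ with $\dim A_L\geq\dim A_M$ is zero. Hence
\[ D([\varphi_j])=\sum_{\tau\text{ attached to }M}c_\tau\sum_{w\in W(M)}\varphi_j(w\tau). \]
Only finitely many of the points $w\tau$ with $c_\tau\neq0$ lie in the component of $\rho\boxtimes\tau^\flat$. By (P1) we can choose $\varphi$ supported on that component, equal to $1$ at $\rho\boxtimes\tau^\flat$ and to $0$ at the other such points. Then $D([\varphi_j])$ is a non-zero constant times $\omega_\rho(a)^j$. Replacing $a$ by $a^{-1}$ if necessary, we have $|\omega_\rho(a)|\geq1$, a contradiction.
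\end{proof}

\subsection{Matching cusp forms}
In this subsection the local field is an auxiliary one, as in (E4), with residue field $\Fq$. A \emph{cusp form} is a test function $f$ such that $\int_Nf(xn)\,dn=0$ for all $x$ and for the unipotent radical $N$ of every proper parabolic subgroup.

Let $Y\subset\X_n(\Fq)$ be the set of separable products $Q'Q''$, where each of $Q'\in\X_{n'}(\Fq)$ and $Q''\in\X_{n''}(\Fq)$ is irreducible or equal to $1$. A function $h$ on $Y$, extended by zero, gives functions $h\circ\chi$ on $G(\Fq)$ and $G^!(\Fq)$, and hence on $K$ and $K^!$.

\begin{lemma}[cf.\ \cite{Ha95}]\label{lem:cuspforms}
If $q$ is large enough in terms of $n$, there is a function $h$ on $Y$ such that $(h\circ\chi)f_K$ and $(h\circ\chi)1_{K^!}$ are non-zero matching cusp forms.
\end{lemma}
\begin{proof}
The two functions match for every $h$, by (E4). Let $\mathsf H$ be $G$ or $G^!$ over $\Fq$. Every $x\in\mathsf H(\Fq)$ with $\chi(x)\in Y$ is strongly regular and conjugate into one fixed anisotropic maximal torus $\mathsf T$. The group $\mathsf T(\Fq)$ is a product of cyclic groups of orders $q^{n'}+1$ and $q^{n''}+1$, where a factor of rank zero is omitted. Its image under $\chi$ contains $Y$. All but $O(q^{n-1})$ of its elements map to $Y$, with fibres of bounded size. Hence $|Y|\gg q^n$.

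Let $\mathsf W=N_{\mathsf H}(\mathsf T)(\Fq)/\mathsf T(\Fq)$. The Deligne--Lusztig character formula \cite[Theorem 4.2]{DL76} gives
\[ h\circ\chi=|\mathsf W|^{-1}\sum_\theta\langle h\circ\chi,\theta\rangle_{\mathsf T(\Fq)}\,R_{\mathsf T}^\theta , \]
where $\theta$ runs over the characters of $\mathsf T(\Fq)$. If $\theta$ has trivial stabilizer in $\mathsf W$, then $\pm R^\theta_{\mathsf T}$ is a cuspidal character \cite[7.4, 8.3]{DL76}. An element $w\neq1$ of $\mathsf W$ fixes as many characters as it fixes elements of $\mathsf T(\Fq)$, and this number is $O(q^{n-1})$. So $O(q^{n-1})$ linear conditions on $h$ ensure that $h\circ\chi$ is cuspidal on both finite groups. For large $q$ they have a non-zero solution.

It remains to pass to the $p$-adic groups. If $xN$ meets the support, we may assume that $x$ lies in it. The integral is then taken over the integral points of $N$. These map onto the unipotent radical of a proper parabolic subgroup of $\mathsf H(\Fq)$, so the integral vanishes. On $\tG$ we use that the splittings over $K$ and $N$ agree on $K\cap N$, which is a pro-$p$ group with $p$ odd.
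\end{proof}

\subsection{The local-global argument}
\begin{proposition}\label{prop:global}
For every non-zero $b\in S\I(G^!)$, there is a discrete linear form $S$ on $S\I(G^!)$ such that $S(b)\neq0$ and $S\circ\T$ is discrete.
\end{proposition}

Choose a totally imaginary number field $\mathring F$ with a place $u$ such that $\mathring F_u=F$. One is obtained from any number field with completion $F$ by adjoining $\sqrt{-l}$, where $l$ is a positive integer and $-l$ is a square in $F$. By weak approximation there is a global additive character whose component at $u$ is $\psi(c^2\,\cdot)$ for some $c\in F^\times$. Scaling the symplectic space by $c$ identifies the covering and the transfer factors at $u$ with the given ones.

\paragraph{The simple trace formula}
Let $\mathring f$ be a factorizable test function on the ad\'elic group attached to $H$. It acts on the cuspidal spectrum by an operator of trace class \cite[\S I.2]{MW95}; call the trace $J^H(\mathring f)$. Suppose that one component of $\mathring f$ is a cusp form supported on strongly regular elliptic elements. The formula of Deligne and Kazhdan \cite{DKV84} reads
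\begin{equation}\label{eq:DK}
J^H(\mathring f)=\sum_\delta\mathrm{vol}(H_\delta(\mathring F)\backslash H_\delta(\mathbb A))\,O_\delta(\mathring f),
\end{equation}
where $\delta$ runs over the rational strongly regular elliptic classes. Its proof applies to coverings without change: the operator defined by $\mathring f$ on $L^2$ has cuspidal image, so $J^H(\mathring f)$ is the integral of $\sum_\delta\mathring f(x^{-1}\delta x)$, and only strongly regular elliptic $\delta$ contribute.

We use Tamagawa measures, obtained by rescaling the measures at infinity. For $H=\tG$, the stabilization of the regular elliptic terms \cite[Th\'eor\`eme 5.2.6]{Li15} rewrites \eqref{eq:DK} as
\begin{equation}\label{eq:stab}
J^{\tG}(\mathring f)=\sum_{G^!_1}\ \sum_{\gamma}SO_\gamma(\mathring f^{G_1^!}).
\end{equation}
Here $G_1^!$ runs over all elliptic endoscopic groups, $\gamma$ runs over their rational $G$-regular elliptic stable classes, and $SO_\gamma$ is the ad\'elic stable orbital integral.

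For $H=G^!$, suppose that one component of $\mathring f^!$ is the function of Lemma \ref{lem:cuspforms}. If $\gamma$ contributes to \eqref{eq:DK}, then each of $\chi(\gamma')$ and $\chi(\gamma'')$ is irreducible or equal to $1$. The Galois invariants in the dual torus of $G^!_\gamma$ therefore reduce to the centre of the dual group of $G^!$. Thus the only character $\kappa$ in the usual stabilization of these terms \cite[\S 6.4]{KS99} is the trivial one, and
\begin{equation}\label{eq:stab2}
J^{G^!}(\mathring f^!)=\tau(G^!)\sum_\gamma SO_\gamma(\mathring f^!),
\end{equation}
where $\tau(G^!)$ is the Tamagawa number.

\paragraph{The infinite places}
Over $\C$ the covering splits, and $\Delta=1$ by (E2). Let $\mathfrak a$ be a product of copies of $\R^n$, one for each infinite place, and let $W$ be the corresponding product of Weyl groups of $G$. Take $\alpha\in C_c^\infty(\mathfrak a)^W$. The spherical Paley--Wiener theorem \cite{Ga71} provides spherical test functions $f_\alpha$ and $f^!_\alpha$ at infinity whose normalized orbital integrals, at an element with eigenvalues $x_i^{\pm1}$, equal $\alpha((\log|x_i|)_i)$. They match, since $|{-x}|=|x|$.

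The trace of either function on an irreducible unitary representation is zero unless the representation is spherical. In that case it is the Fourier--Laplace transform $\hat\alpha(\nu)$, where $\nu\in\mathfrak a^*_\C/W$ is the image of the spherical parameter.

\begin{proof}[Proof of Proposition \ref{prop:global}]
\emph{Step 1: test functions.} Choose a finite place $v\neq u$ at which Lemma \ref{lem:cuspforms} applies, and let $f_v,f^!_v$ be the resulting cusp forms. Let $w$ be a third finite place. By weak approximation there is $\gamma_0\in G^!(\mathring F)$ which is $G$-regular and elliptic at $w$, and satisfies $b(\gamma_0)\neq0$ at $u$ and $f_v^!(\gamma_0)\neq0$ at $v$.

At each finite place $x\neq u,v$ we choose matching functions $f_x,f_x^!$ such that the stable orbital integral of $f^!_x$ at $\gamma_0$ is non-zero. This property already holds at $v$.
\begin{itemize}
\item At almost all $x$, take $f_K$ and $1_{K^!}$.
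\item At the remaining $x\neq w$, take $f_x$ supported near one class corresponding to $\gamma_0$.
\item At $w$, let $b_w$ be the characteristic function of a small compact open neighbourhood of the stable class of $\gamma_0$. By (E1), there is a locally constant, compactly supported function $f_w$ of the regular elliptic classes whose transfer is $b_w$ on $G^!$ and zero on the other endoscopic groups. Like every such function, it is the orbital integral of a test function.
\end{itemize}
Fix $\alpha_0$ such that the orbital integral of $f^!_{\alpha_0}$ at $\gamma_0$ is non-zero. Consider \eqref{eq:stab2} with $b$ at $u$ and $f^!_{\alpha_0}$ at infinity. A contributing stable class $\gamma$ is determined by $(\chi(\gamma'),\chi(\gamma''))$. This is a rational point in a fixed compact subset of an ad\'elic affine space, so there are finitely many such classes. After shrinking the support of $b_w$, only $\gamma_0$ contributes, and \eqref{eq:stab2} is non-zero. The components at the finite places other than $u$ are now fixed.

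\emph{Step 2: comparison.} Let $f_u$, $f_u^!$ and $\alpha$ vary. Grouping the cuspidal representations by $\nu$ gives absolutely convergent expansions
\[ J^{\tG}(\mathring f)=\sum_\nu\hat\alpha(\nu)J_\nu(f_u),\qquad \tau(G^!)^{-1}J^{G^!}(\mathring f^!)=\sum_\nu\hat\alpha(\nu)S_\nu(f^!_u), \]
where $J_\nu$ and $S_\nu$ are linear combinations of irreducible characters at $u$. By the trace class property, we have for every $\alpha$ and on either group
\begin{equation}\label{eq:summable}
\sum_\pi|\hat\alpha(\nu_\pi)|<\infty,
\end{equation}
where $\pi$ runs with multiplicity over the cuspidal representations that are spherical at infinity and have a given finite level. In particular $J_\nu$ and $S_\nu$ satisfy the finiteness hypothesis of Lemma \ref{lem:discrete}.

Suppose that $f_u$ and $f^!_u$ match, and put $c_\nu=J_\nu(f_u)-S_\nu(f_u^!)$. By \eqref{eq:stab}, \eqref{eq:stab2} and the choice of $f_w$, we have $\sum_\nu c_\nu\hat\alpha(\nu)=0$ for all $\alpha$.

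\emph{Step 3: separation.} We apply the standard argument with powers of a multiplier. The functions $\hat\alpha$ form an algebra, and they take arbitrary values on any finite subset of $\mathfrak a^*_\C/W$. Given $\nu_0$, choose $\beta$ with $\hat\beta(\nu_0)=1$. By \eqref{eq:summable}, only finitely many $\nu\neq\nu_0$ have $c_\nu\neq0$ and $|\hat\beta(\nu)|\geq\frac12$. Choose $\alpha$ such that $\hat\alpha$ vanishes at these points and $\hat\alpha(\nu_0)=1$. Then
\[ 0=\sum_\nu c_\nu\hat\alpha(\nu)\hat\beta(\nu)^j\longrightarrow c_{\nu_0}\qquad(j\to\infty). \]
Thus $J_\nu(f_u)=S_\nu(f_u^!)$ for every $\nu$ and every matching pair.

Taking $f_u=0$ shows that $S_\nu$ factors through $S\I(G^!)$, and then $S_\nu\circ\T=J_\nu$. Both forms are discrete by Lemma \ref{lem:discrete}. By Step 1, $\sum_\nu\hat\alpha_0(\nu)S_\nu(b)\neq0$, so $S_\nu(b)\neq0$ for some $\nu$.
\end{proof}

\subsection{Proof of the main theorem}
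\begin{proof}[Proof of Theorem \ref{thm:main}]
We argue by induction on $n$, the case $n=0$ being trivial. At a non-elliptic parameter, \eqref{eq:main} follows from \eqref{eq:descent} and the induction hypothesis applied to $f_\rho$.

At an elliptic parameter, \eqref{eq:main} holds for cuspidal $f$ by the definition of $\Delta$. After subtracting $\sum_\tau f(\tau)e_\tau$, we may therefore assume that $f$ vanishes at all elliptic $\tau$. Let $b\in S\Ic(G^!)$ be the restriction of $\T f$ to the elliptic points of $\Phi(G^!)$. We must show that $b=0$.

Suppose not, and take $S$ from Proposition \ref{prop:global}. Write $S=S_{\mathrm{ell}}+S_{\mathrm{par}}$, separating the evaluations at elliptic and non-elliptic points. By \eqref{eq:twist} and the case already settled, evaluation at a non-elliptic point $(\rho',\rho'',\phi^\flat)$, composed with $\T$, equals
\[ \omega_{\rho''}(-1)\sum_{\tau^\flat}\Delta(\phi^\flat,\tau^\flat)\,\Theta_{(\rho'\boxtimes\rho'',\tau^\flat)}. \]
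Since $\Delta(\cdot,\tau^\flat)$ has finite support, a given component of $T(\tG)$ receives contributions from only finitely many components of $\Phi(G^!)$. Hence $S_{\mathrm{par}}\circ\T$ is discrete, and so is
\[ S_{\mathrm{ell}}\circ\T=S\circ\T-S_{\mathrm{par}}\circ\T. \]
By Proposition \ref{prop:local}, $S_{\mathrm{ell}}\circ\T$ is elliptic, so it annihilates $f$. Thus $S(b)=S_{\mathrm{ell}}(\T f)=0$, contrary to the choice of $S$.
\end{proof}

\end{document}
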